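\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bN}{\boldsymbol{\nabla}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
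\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{Dual mixed volumes are mixed volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Lam and Xue asked which polynomials occur as the numerator of a dual mixed volume, and how they compare with mixed volume polynomials. We show that, for polyhedra containing the origin, the numerators are exactly the generating functions of mixed volumes of polytopes, read backwards. The correspondence is given by Batyrev--Borisov mirror duality. We then prove that the coefficients are still mixed volumes after repeated factors of the denominator are cancelled. This yields dual Alexandrov--Fenchel inequalities and an explicit description of the support, in particular for zonotopes in lowest terms. Without the condition on the origin, every real form of positive degree is a numerator.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
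\tableofcontents

\section{Introduction}\label{sec:intro}
Write $\Vol$ for $n!$ times the Lebesgue measure on $\R^n$. The \emph{mixed volumes} of a sequence $\bQ=(Q_1,\ldots,Q_r)$ of polytopes in $\R^n$ are the numbers $V(\bQ^a)$, for $a\in\Z_{\geq0}^r$ with $|a|=n$, in the expansion
\begin{equation}\label{eq:MV}
\frac{1}{n!}\Vol(t_1Q_1+\cdots+t_rQ_r)=\sum_{|a|=n}V(\bQ^a)\,\frac{t^a}{a!}\qquad(t\in\R^r_{\geq0}).
\end{equation}
Thus $V(\bQ^a)$ is the mixed volume of the list in which $Q_i$ occurs $a_i$ times. The Alexandrov--Fenchel inequality says that this array is log-concave in every direction $e_i-e_j$.

Gao, Lam and Xue \cite{GLX} introduced the \emph{dual mixed volume function} of a sequence $\bP=(P_1,\ldots,P_r)$ of polyhedra in $\R^d$. It is the rational function
\[
m_\bP(\x)=\Vol\big((x_1P_1+\cdots+x_rP_r)^\vee\big)=\frac{A_\bP(\x)}{B_\bP(\x)},
\]
where ${}^\vee$ is polarity and $B_\bP$ has one linear factor for each facet of $P_1+\cdots+P_r$. Canonical forms of polytopes and the planar $\phi^3$-amplitude are special cases, and Warren's adjoint polynomial \cite{Warren} is a special case of the numerator $A_\bP$. In \cite[Section 15]{GLX} they ask which polynomials occur as $A_\bP$ and how these compare with \eqref{eq:MV}, what the support of $A_\bP$ is, and when $A_\bP$ satisfies a dual analogue of the Alexandrov--Fenchel inequality.

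In this paper we answer these questions by showing that the two theories have the same arrays of coefficients. We describe the results in turn.

\subsection{The duality theorem}
Call $\bP$ \emph{anchored} if each $P_i$ contains the origin and their sum contains it in its interior. Our main result (Theorem~\ref{thm:main}) is that a nonzero polynomial is the numerator of an anchored sequence of polyhedra if and only if it has the form
\begin{equation}\label{eq:main}
\sum_{|a|=n}V(\bQ^a)\,\x^{\kappa-a},
\end{equation}
where $\kappa\in\Z^r_{\geq0}$ and $Q_i\subseteq\R^n$ is a polytope with at most $\kappa_i$ nonzero vertices. No limits are taken and no rationality is assumed. So every inequality between mixed volumes is an inequality for numerators, and conversely. For $r=2$, the numerators are exactly the nonzero binary forms whose coefficients are nonnegative and log-concave without internal zeros (Corollary~\ref{cor:binary}).

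The closest earlier work concerns adjoints. Aluffi \cite{Aluffi} conjectured, and proved in a special case, that the adjoint of a cone in the nonnegative orthant is a \emph{covolume polynomial}: a limit of positive multiples of multidegrees of irreducible subvarieties of products of projective spaces. Li \cite{Li} proved the conjecture using toric ideals and a theorem of Cid-Ruiz, Li and Matherne \cite{CLM}. Being a covolume polynomial is only a necessary condition (Example~\ref{ex:e2}). Formula \eqref{eq:main} gives a necessary and sufficient one, and its proof uses no algebraic geometry.

\subsection{Mirror duality}
The polytopes $Q_i$ come from mirror symmetry. In Section~\ref{sec:nef} we show that if $\bP$ is a real nef-partition with Batyrev--Borisov dual $\bN$, then
\[
m_\bP(\x)=\sum_{|a|=d}V(\bN^a)\,\x^{-a}.
\]
In Section~\ref{sec:duality} we show that repeated wedging turns any anchored sequence into a nef-partition without changing its numerator. The numerators of \emph{bounded} anchored sequences are precisely the polynomials \eqref{eq:main} in which $\bQ$ is a nef-partition. Up to monomial factors, they are dense among all polynomials \eqref{eq:main}.

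\subsection{Smaller denominators, inequalities, and support}
The fraction $A_\bP/B_\bP$ is often far from reduced. For centrally symmetric polytopes, $B_\bP$ is a square and half of it cancels. Since log-concavity does not pass from a polynomial to its factors, the results above do not apply to what remains. In Section~\ref{sec:reduced} we define the \emph{admissible} denominators $D$. These include $B_\bP$, and its square root in the symmetric case. Our second main result (Theorem~\ref{thm:reduced}) expresses each coefficient of $D\cdot m_\bP=\sum c_\alpha\x^\alpha$ as a single mixed volume. In Section~\ref{sec:AF} we deduce the \emph{dual Alexandrov--Fenchel inequality}
\begin{equation}\label{eq:dualAF}
c_\alpha^2\ \geq\ c_{\alpha+e_i-e_j}\,c_{\alpha-e_i+e_j},
\end{equation}
and we determine the support. This answers Question 15.1 and Problem 15.2 of \cite{GLX} for anchored sequences. When $D=B_\bP$, the inequality \eqref{eq:dualAF} can also be obtained by Li's method and the Cayley trick. For denominators that are not admissible it can fail (Example~\ref{ex:accident}).

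\subsection{Universality}
The condition on the origin cannot be dropped. In Section~\ref{sec:universal} we prove that every real form of positive degree is obtained by a linear substitution from the adjoint of a convex polytope, and hence is a numerator (Theorem~\ref{thm:universal}).

\subsection{Zonotopes and associahedra}
In Section~\ref{sec:examples} we put the dual mixed volume of a zonotope in lowest terms. Its numerator satisfies \eqref{eq:dualAF}, and its support depends only on the matroid. We also show that the numerator of the associahedron is not sectionally log-concave in the variables used in \cite{GLX}, and we give variables in which it is. Section~\ref{sec:further} lists what remains open.

\section{Mixed volumes and dual mixed volumes}\label{sec:prelim}

\subsection{Mixed volumes}
Mixed volumes are normalized as in \eqref{eq:MV}, so that $V(K,\ldots,K)=\Vol(K)$. We use four standard facts about polytopes $K_1,\ldots,K_n\subseteq\R^n$. The first three are Theorems 5.1.8, 5.3.1 and 7.3.1 of \cite{Schneider}.
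\begin{enumerate}
\item[(M1)] $V(K_1,\ldots,K_n)\geq0$, with strict inequality if and only if, for every $p$, the sum of any $p$ of the polytopes has dimension at least $p$.
\item[(M2)] If $K_1,\ldots,K_p$ are parallel to a $p$-dimensional subspace $U$, and $\pi:\R^n\to\R^n/U$ is the projection, then
\[V(K_1,\ldots,K_n)=V_U(K_1,\ldots,K_p)\,V_{\R^n/U}(\pi K_{p+1},\ldots,\pi K_n)\]
for compatible Lebesgue measures on the three spaces.
\item[(M3)] $V(K_1,K_2,K_3,\ldots,K_n)^2\geq V(K_1,K_1,K_3,\ldots,K_n)\,V(K_2,K_2,K_3,\ldots,K_n)$.
\item[(M4)] Let $K_q=\conv(S_q)$ with $S_q$ finite, and choose heights $\omega_q:S_q\to\R$. For $\zeta\in\R^n$, let $K_q^\zeta$ be the convex hull of the points $s\in S_q$ that maximize $\langle\zeta,s\rangle+\omega_q(s)$. Then
\[V(K_1,\ldots,K_n)=\sum_{\zeta\in\R^n}V(K_1^\zeta,\ldots,K_n^\zeta),\]
and only finitely many terms are nonzero.
\end{enumerate}
The last fact is the mixed cell formula; see \cite{HS}. It holds because the full-dimensional cells $\sum t_qK_q^\zeta$ tile $\sum t_qK_q$ for all $t>0$. The heights need not be generic.

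\subsection{The numerator}
We follow the conventions of \cite{GLX}. The support function of a polyhedron $P$ is $h_P(v)=-\inf_{y\in P}\langle v,y\rangle$, and its polar is $P^\vee=\{v\mid h_P(v)\leq1\}$.

Let $\bP=(P_1,\ldots,P_r)$ be polyhedra in $\R^d$ whose sum $P$ is full-dimensional and contains no line. Let $v_1,\ldots,v_f$ generate the rays of the inner normal fan $\N(P)$. Each $h_{P_i}$ is linear on each cone of $\N(P)$. Put
\[\ell_j(\x):=\sum_{i=1}^rh_{P_i}(v_j)\,x_i.\]
We always assume that $\bP$ is \emph{regular}, meaning that no $\ell_j$ is the zero form. Let $\T$ be a triangulation of $\N(P)$ without new rays. We identify a cone of $\T$ with its set of indices, and sums over $\sigma\in\T$ run over maximal cones.

\begin{defin}[\cite{GLX}]
The \emph{dual mixed volume function}, its \emph{denominator} and its \emph{numerator} are
\[
m_\bP(\x):=\sum_{\sigma\in\T}\frac{|\det(v_j)_{j\in\sigma}|}{\prod_{j\in\sigma}\ell_j(\x)},\qquad B_\bP:=\ell_1\cdots\ell_f,\qquad A_\bP:=B_\bP\,m_\bP.
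\]
\end{defin}

Integrating over each simplicial cone gives
\begin{equation}\label{eq:int}
m_\bP(\x)=\int_{|\N(P)|}\exp\Big(-\sum_ix_ih_{P_i}(v)\Big)\,dv\qquad\text{whenever all }\ell_j(\x)>0.
\end{equation}
The same computation, with an arbitrary linear exponent on a single cone of $\N(P)$, shows that $m_\bP$ does not depend on $\T$. Rescaling the $v_j$ multiplies $A_\bP$ and $B_\bP$ by an arbitrary positive constant, and we ignore such constants.

Adding the recession cone of $P$ to each $P_i$ changes neither $\N(P)$ nor the $\ell_j$. We therefore assume that all $P_i$ have the same recession cone. For $\x\in\R^r_{\geq0}$, the polyhedron
\[P(\x):=\{y\mid\langle v_j,y\rangle\geq-\ell_j(\x)\text{ for all }j\}\]
has support function $\sum x_ih_{P_i}$ on $|\N(P)|$, and $+\infty$ elsewhere. In particular $P(e_i)=P_i$. The sequence $\bP$ is anchored if and only if all the $\ell_j$ have nonnegative coefficients.

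\subsection{Adjoints}
Let $C\subseteq\R^d$ be a pointed full-dimensional polyhedral cone with extreme rays $v_1,\ldots,v_f$. Its \emph{adjoint} is the polynomial of degree $f-d$ determined by
\[
\adj_C(p)=\prod_{j=1}^f\langle v_j,p\rangle\cdot\int_Ce^{-\langle v,p\rangle}dv
\]
for $p$ in the interior of the dual cone $C^*$.

\begin{lemma}\label{lem:cone}
Let $p(\x)=x_1p_1+\cdots+x_rp_r$ with $p_i\in\R^d$, and suppose that no $\langle v_j,p(\x)\rangle$ is the zero form.
\begin{enumerate}
\item The polyhedra $P_i=C^*-p_i$ have numerator $\adj_C(p(\x))$.
\item Let $d\geq2$, let $w$ be interior to $C$, and suppose that the form $\langle w,p(\x)\rangle$ is nonzero with nonnegative coefficients. Put $R=\{y\in C^*\mid\langle w,y\rangle=1\}$. Then the polytopes $P_i=\langle w,p_i\rangle R-p_i\subseteq w^\perp$ have numerator $\langle w,p(\x)\rangle\adj_C(p(\x))$.
\end{enumerate}
If all $p_i$ lie in $C^*$, then both sequences are anchored.
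\end{lemma}
\begin{proof}
In both cases the facet normals are the $v_j$, and $\ell_j(\x)=\langle v_j,p(\x)\rangle$. This gives the last claim. In (1) the normal fan consists of the faces of $C$, so the statement is the definition. In (2) it is the image of the boundary of $C$ in $\R^d/\R w$. Joining a triangulation $\T$ of this boundary to $w$ triangulates $C$, so
\[
\frac{\adj_C(p)}{\prod_j\langle v_j,p\rangle}=\frac1{\langle w,p\rangle}\sum_{\sigma\in\T}\frac{|\det(w,(v_j)_{j\in\sigma})|}{\prod_{j\in\sigma}\langle v_j,p\rangle}
\]
as rational functions of $p$. At $p=p(\x)$ the sum is $m_\bP(\x)$.
\end{proof}

\section{Nef-partitions}\label{sec:nef}
The following is Borisov's definition \cite{Borisov,BB}, with the lattice and the boundedness assumption removed.

\begin{defin}
An anchored sequence $\bP$ is a \emph{nef-partition} if each $\ell_j$ involves only one variable. We then scale the $v_j$ so that each $\ell_j$ is equal to a variable, and put $R_i=\{j\mid\ell_j=x_i\}$. The \emph{dual} of $\bP$ is the sequence $\bN=(\nabla_1,\ldots,\nabla_r)$ of polytopes
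\[\nabla_i:=\conv\big(\{0\}\cup\{v_j\mid j\in R_i\}\big).\]
\end{defin}

\begin{theorem}\label{thm:mirror}
For a nef-partition $\bP$ in $\R^d$ with dual $\bN$, we have
\[m_\bP(\x)=\sum_{|a|=d}V(\bN^a)\,\x^{-a}.\]
\end{theorem}
\begin{proof}
We claim that for $t\in\R^r_{\geq0}$,
\begin{equation}\label{eq:intersection}
\{v\mid h_{P_i}(v)\leq t_i\text{ for all }i\}=t_1\nabla_1+\cdots+t_r\nabla_r.
\end{equation}
The function $h_{P_i}$ is sublinear. It is at most $1$ on $\nabla_i$, and it vanishes on $\nabla_k$ for $k\neq i$. This gives the inclusion $\supseteq$. Conversely, a point $v$ of the left side lies in a cone $\sigma\in\T$, say $v=\sum_{j\in\sigma}b_jv_j$ with $b_j\geq0$. By linearity on $\sigma$ we have $\sum_{j\in\sigma\cap R_i}b_j=h_{P_i}(v)\leq t_i$. Hence $\sum_{j\in\sigma\cap R_i}b_jv_j\in t_i\nabla_i$, which proves the claim.

Let $\x>0$, and integrate the Lebesgue measure of each side of \eqref{eq:intersection} against $e^{-\langle\x,t\rangle}dt$. By Fubini's theorem and \eqref{eq:int}, the left side gives $m_\bP(\x)/(x_1\cdots x_r)$. By \eqref{eq:MV}, the right side gives $\sum_aV(\bN^a)\x^{-a-\one}$.
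\end{proof}

For lattice polytopes the next statement is due to Borisov; see also \cite[Section 3]{BN}. We include the argument to make clear that integrality plays no role.

\begin{prop}\label{prop:involution}
If $\bP$ is a nef-partition consisting of polytopes, then so is $\bN$, and the dual of $\bN$ is $\bP$. Moreover, $\nabla_i$ has exactly $|R_i|$ nonzero vertices.
\end{prop}
\begin{proof}
The $v_j$ are the vertices of $P^\vee\supseteq\nabla_i$, which gives the last claim. The polytope $\conv(\bigcup P_i)$ contains $\frac1rP$, so the origin is in its interior. By \eqref{eq:intersection} its polar is $\nabla:=\sum\nabla_i$. Thus the facet normals of $\nabla$ are the vertices $p$ of $\conv(\bigcup P_i)$, and $h_\nabla(p)=1$. Suppose $p\in P_i$. For $j\in R_k$ with $k\neq i$ we have $-\langle v_j,p\rangle\leq h_{P_i}(v_j)=0$, so $h_{\nabla_k}(p)=0$. Hence $\bN$ is a nef-partition, and its dual $\bP'$ satisfies $P_i'\subseteq P_i$. Applying \eqref{eq:intersection} to $\bN$ gives $\sum P_i'=\bigcap\nabla_i^\vee=P$. Comparing support functions, we get $P_i'=P_i$.
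\end{proof}

\begin{example}\label{ex:squares}
Let $P_1=[0,1]^2$ and $P_2=-P_1$. Then $P(\x)=[-x_2,x_1]^2$, and the dual consists of $\nabla_2=\conv(0,e_1,e_2)$ and $\nabla_1=-\nabla_2$. The two triangles have mixed volumes $1,2,1$, and the two squares have mixed volumes $2,2,2$. Therefore
\[
m_\bP(\x)=\frac1{x_1^2}+\frac2{x_1x_2}+\frac1{x_2^2},\qquad m_{\bN}(\x)=\frac2{x_1^2}+\frac2{x_1x_2}+\frac2{x_2^2}.
\]
The second function attains equality in \eqref{eq:dualAF}.
\end{example}

\begin{remark}
At $\x=\one$, Theorem~\ref{thm:mirror} equates $\Vol(P^\vee)$ with the volume of the Cayley polytope of $\bN$. For lattice nef-partitions this identity appears in work of Hosono, Lee, Lian and Yau \cite{HLLY}. A formula of the same shape is known for the convex hull of two opposite anti-blocking bodies \cite{AASS}.
\end{remark}

\section{The duality theorem}\label{sec:duality}

\begin{theorem}\label{thm:main}
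Let $A\in\R[x_1,\ldots,x_r]$ be nonzero.
\begin{enumerate}
\item $A$ is the numerator of an anchored sequence of polyhedra if and only if
\[A=\sum_{|a|=n}V(\bQ^a)\,\x^{\kappa-a}\]
for some $n\geq0$, some $\kappa\in\Z_{\geq0}^r$, and some polytopes $Q_i\subseteq\R^n$ with at most $\kappa_i$ nonzero vertices.
\item $A$ is the numerator of an anchored sequence of polytopes if and only if it has such an expression in which $\bQ$ is a nef-partition.
\item If $A$ is as in \textup{(1)}, then $x_1A$ is a limit of numerators of anchored sequences of polytopes.
\end{enumerate}
\end{theorem}

The key step is that a linear factor of the denominator can be split into two summands without affecting the numerator. The construction is the wedge over a facet \cite{KW}. It is a polyhedral counterpart of the standardization of multigradings used in \cite{CCMM,CLM}.

\begin{lemma}\label{lem:wedge}
Let $\bP$ be anchored, and write $\ell_1=\ell'+\ell''$, where $\ell'$ and $\ell''$ are nonzero linear forms with nonnegative coefficients. There is an anchored sequence $\widehat\bP$ in $\R^{d+1}$ whose linear forms are $\ell',\ell'',\ell_2,\ldots,\ell_f$, and such that $A_{\widehat\bP}=A_\bP$. If the $P_i$ are bounded, then so are the $\widehat P_i$.
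\end{lemma}
\begin{proof}
For $\x\geq0$, define
\[
\widehat P(\x):=\{(y,s)\in P(\x)\times\R\mid-\ell''(\x)\leq s\leq\langle v_1,y\rangle+\ell'(\x)\}.
\]
This polyhedron contains the origin. Its fiber over $y\in P(\x)$ is an interval of length $\langle v_1,y\rangle+\ell_1(\x)\geq0$. Minimizing over $s$ first, we find
\begin{equation}\label{eq:wedge}
h_{\widehat P(\x)}(v,\tau)=
\begin{cases}
h_{P(\x)}(v)+\tau\,\ell''(\x)&\text{if }\tau\geq0,\\
h_{P(\x)}(v+\tau v_1)-\tau\,\ell'(\x)&\text{if }\tau\leq0.
\end{cases}
\end{equation}
This is linear in $\x$ on a domain independent of $\x$. Hence $\widehat P(\x)=\sum x_i\widehat P_i$ for $\x>0$, where $\widehat P_i:=\widehat P(e_i)$.

The facets of $\widehat P(\one)$ are its top, its bottom, and the preimages of the facets of $P$ other than the first. Their normals are $(v_1,-1)$, $(0,1)$, and $(v_j,0)$ for $j\geq2$. By \eqref{eq:wedge} the corresponding forms are $\ell'$, $\ell''$, and $\ell_j$. Finally, \eqref{eq:int} and \eqref{eq:wedge} give
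\[
m_{\widehat\bP}=m_\bP\cdot\Big(\frac1{\ell''}+\frac1{\ell'}\Big)=m_\bP\cdot\frac{\ell_1}{\ell'\ell''}.
\]
Multiplying by $\ell'\ell''\ell_2\cdots\ell_f$ yields $A_{\widehat\bP}=A_\bP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bP$ be anchored. By applying Lemma~\ref{lem:wedge} to split off one variable at a time, we may assume that $\bP$ is a nef-partition. Then $B_\bP=\x^\kappa$ with $\kappa_i=|R_i|$, and Theorem~\ref{thm:mirror} gives the required expression with $\bQ=\bN$. If the $P_i$ are polytopes, then $\bN$ is a nef-partition by Proposition~\ref{prop:involution}. This proves necessity in (1) and (2).

For sufficiency, note first that numerators of anchored sequences, bounded or not, can be multiplied by monomials. Indeed, replace $P_i$ by $P_i\times[-1,1]$ and every other $P_k$ by $P_k\times\{0\}$. This multiplies $m_\bP$ by $2/x_i$ and $B_\bP$ by $x_i^2$.

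In (2), let $\bP$ be the dual of $\bQ$. By Proposition~\ref{prop:involution} and Theorem~\ref{thm:mirror}, the polynomial $A$ is a monomial multiple of $A_\bP$.

In (1), the sum of the $Q_i$ is full-dimensional because $A\neq0$. Let $C\subseteq\R^n\times\R^r$ be the cone generated by the sets $Q_i\times\{e_i\}$. It is pointed and full-dimensional. Its extreme rays are the $(q,e_i)$ with $q$ a vertex of $Q_i$, and its slice over $t\in\R^r_{\geq0}$ is $\sum t_iQ_i$. Let $N_i\leq\kappa_i+1$ be the number of vertices of $Q_i$, and put $p_i=(0,e_i)\in C^*$. By \eqref{eq:MV},
\begin{equation}\label{eq:cayley}
\adj_C(p(\x))=\x^N\sum_aV(\bQ^a)\,\x^{-a-\one}.
\end{equation}
This is the numerator of an anchored sequence by Lemma~\ref{lem:cone}(1), and $A$ is a monomial multiple of it.

It suffices to prove (3) for the polynomial \eqref{eq:cayley}. The cone $C\times\R_{\geq0}$ has the same adjoint as $C$. Apply Lemma~\ref{lem:cone}(2) to this cone, to the points $(p_1,1),(p_2,0),\ldots,(p_r,0)$, and to the vector $(\eps w,1)$, where $w$ is interior to $C$ and $\eps>0$. We obtain an anchored sequence of polytopes with numerator $(x_1+\eps\langle w,p(\x)\rangle)\adj_C(p(\x))$. Now let $\eps\to0$.
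\end{proof}

\begin{cor}\label{cor:binary}
A nonzero binary form is the numerator of an anchored pair of polyhedra if and only if its coefficients are nonnegative, log-concave, and have no internal zeros.
\end{cor}
\begin{proof}
Necessity follows from Theorem~\ref{thm:main} with (M1) and (M3). For sufficiency we may remove a monomial factor and a constant, so that the coefficients are $c_0=1,c_1,\ldots,c_n>0$. The ratios $\rho_k=c_k/c_{k-1}$ are weakly decreasing. Following Shephard \cite{Shephard}, take $Q_1=\conv(0,e_1,\ldots,e_n)$ and $Q_2=\conv(0,\rho_1e_1,\ldots,\rho_ne_n)$. Their mixed volumes are $V(\bQ^{(n-k,k)})=\rho_1\cdots\rho_k=c_k$. Apply Theorem~\ref{thm:main} with $\kappa=(n,n)$.
\end{proof}

\begin{example}\label{ex:e2}
The polynomial $\sum_{1\leq i<j\leq4}x_ix_j$ is a covolume polynomial, being the multidegree of the closure of a generic plane in $(\mathbb{P}^1)^4$ \cite{AB}. We show that no monomial multiple of it is the numerator of an anchored sequence.

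Otherwise there would be polytopes $Q_1,\ldots,Q_4\subseteq\R^n$ and $b\in\Z^4_{\geq0}$ such that $V(\bQ^a)=1$ for $a=b+e_i+e_j$ with $i<j$, and $V(\bQ^a)=0$ for all other $a$. Let $U_i$ be the linear space parallel to the affine span of $Q_i$. By (M1), the support of $V(\bQ^a)$ is the set of bases of the polymatroid $I\mapsto\dim\sum_{i\in I}U_i$. Hence this dimension is $\sum_{i\in I}b_i+\min(|I|,2)$. It follows that the kernel of $\bigoplus U_i\to\R^n$ is a plane whose projection to each $U_i$ is a line $\R l_i$. So the vectors $l_i$ span a plane $L$, and $\R^n/L=\bigoplus U_i/\R l_i$. By (M2), up to a common constant,
\[
V(\bQ^{b+e_i+e_j})=|\det(l_i,l_j)|\,\Vol(Q_i)\Vol(Q_j)\prod_{k\neq i,j}\Vol(Q_k/\R l_k).
\]
The three products in the Pl\"ucker relation for $l_1,\ldots,l_4$ therefore have the same nonzero absolute value. This is impossible.
\end{example}

\section{Smaller denominators}\label{sec:reduced}
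Throughout this section $\bP$ is anchored.

\subsection{Admissible denominators}
\begin{defin}
Partition $\{1,\ldots,f\}$ into nonempty blocks $J_1,\ldots,J_\nu$ so that the forms $\ell_j$ within each block are proportional. Scale the $v_j$ so that
\[\ell_j=\lambda_k=\sum_{i=1}^ru_{ki}x_i\qquad\text{for all }j\in J_k.\]
Let $\mu_k$ be an integer such that no cone of $\N(P)$ contains more than $\mu_k$ linearly independent vectors $v_j$ with $j\in J_k$. We call $D=\prod_k\lambda_k^{\mu_k}$ an \emph{admissible denominator}.
\end{defin}

Taking singleton blocks and $\mu_k=1$ gives $B_\bP$. If $P_i=-P_i$ for all $i$, we can pair opposite rays and keep $\mu_k=1$, which gives a square root of $B_\bP$. In general,
\begin{equation}\label{eq:AD}
A^D_\bP:=D\,m_\bP=\sum_{\sigma\in\T}|\det(v_j)_{j\in\sigma}|\prod_k\lambda_k^{\mu_k-|\sigma\cap J_k|}
\end{equation}
is a polynomial of degree $c:=\sum\mu_k-d$ with nonnegative coefficients.

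Let $E$ be the set of triples $(k,l,i)$ with $1\leq l\leq\mu_k$ and $u_{ki}>0$. Let $E_i\subseteq E$ consist of the triples ending in $i$, and put $\kappa_i=|E_i|$. In $\R^d\oplus\R^E$, define
\[
y_{kl}:=\sum_iu_{ki}e_{kli},\qquad K_{kl}:=\conv\big(\{y_{kl}\}\cup\{v_j\mid j\in J_k\}\big),
\]
\[
Q_i:=\conv\big(\{0\}\cup\{e_{kli}\mid(k,l,i)\in E_i\}\big).
\]
Write $\bK$ for the list of all the $K_{kl}$, each taken once.

\begin{theorem}\label{thm:reduced}
For every admissible denominator $D$ we have
\[
A_\bP^D(\x)=\sum_\alpha V(\bQ^{\kappa-\alpha},\bK)\,\x^\alpha,
\]
where the sum runs over $\alpha\in\Z^r$ with $|\alpha|=c$ and $\alpha\leq\kappa$.
\end{theorem}

We will choose heights for which the nonzero terms of (M4) match the terms in the expansion of \eqref{eq:AD}. Gao and Yuan \cite{GY} use the mixed cell formula in a similar spirit for a different family of polynomials.

\subsection{A simple perturbation}
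For a maximal cone $\sigma$ of a triangulation of $\N(P)$, let $p_{i,\sigma}$ be the vertex of $P_i$ such that $h_{P_i}=-\langle\,\cdot\,,p_{i,\sigma}\rangle$ on $\sigma$.

\begin{lemma}\label{lem:perturb}
There are a triangulation $\T$ of $\N(P)$, a vector $\gamma\in\R^f$, and $\eps>0$ with the following property. For all $t\in\R^r_{\geq0}$ and $\delta\in[0,\eps]^f$, the sets of inequalities that are tight at the vertices of
\[\Pi(t,\delta):=\{w\in\R^d\mid\langle v_j,w\rangle\leq\gamma_j+\ell_j(t)+\delta_j\text{ for all }j\}\]
are exactly the maximal cones of $\T$. In particular, the inequalities that are tight at any point of $\Pi(t,\delta)$ form a cone of $\T$.
\end{lemma}
\begin{proof}
Choose $\gamma$ generic and close to $(\ell_j(\one))_j$. Then $\Pi(0,0)$ is a simple perturbation of $-P$, and its outer normal fan $\T$ triangulates $\N(P)$. For maximal $\sigma\in\T$, the point at which the inequalities in $\sigma$ are tight satisfies all the others strictly. This remains true in $\Pi(0,\delta)$ if $\eps$ is small. Passing to $\Pi(t,\delta)$ translates the point by $-\sum t_ip_{i,\sigma}$. Since $-\langle v_j,p_{i,\sigma}\rangle\leq h_{P_i}(v_j)$ for every $j$, the other inequalities stay strict. We have found vertices of $\Pi(t,\delta)$ whose normal cones cover $\cone(v_1,\ldots,v_f)$, so there are no others.
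\end{proof}

\subsection{The mixed cells}
\begin{proof}[Proof of Theorem~\ref{thm:reduced}]
Every exponent in \eqref{eq:AD} is at most $\kappa$. Fix $\alpha\leq\kappa$ with $|\alpha|=c$. The list $(\bQ^{\kappa-\alpha},\bK)$ has $|E|+d$ entries, as it should.

Take $\T,\gamma,\eps$ from Lemma~\ref{lem:perturb}, and choose $0=\eps_0<\eps_1<\eps_2<\cdots<\eps$. Give all vertices of $Q_i$ height $0$. In $K_{kl}$, give $v_j$ height $-\gamma_j$ and give $y_{kl}$ height $\eps_l$. For $\zeta=(w,\eta)\in\R^d\oplus\R^E$, put
\begin{gather*}
t_i=\max\big(\{0\}\cup\{\eta_{kli}\mid(k,l,i)\in E_i\}\big),\\
g_k=\max_{j\in J_k}\big(\langle v_j,w\rangle-\gamma_j\big)-\lambda_k(t),\qquad
\theta_{kl}=\eps_l-\sum_iu_{ki}(t_i-\eta_{kli}).
\end{gather*}
Let $S_k\subseteq J_k$ be the set where the maximum defining $g_k$ is attained, and let $\Delta_k=\conv\{v_j\mid j\in S_k\}$. Call a coordinate $(k,l,i)$ \emph{low} if $\eta_{kli}<t_i$. Then $\theta_{kl}\leq\eps_l$, with equality exactly when the pair $(k,l)$ has no low coordinate. Moreover,
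\begin{equation}\label{eq:cases}
K_{kl}^\zeta=\begin{cases}
\Delta_k&\text{if }g_k>\theta_{kl},\\
\conv(\Delta_k\cup\{y_{kl}\})&\text{if }g_k=\theta_{kl},\\
\{y_{kl}\}&\text{if }g_k<\theta_{kl}.
\end{cases}
\end{equation}
Suppose that $\zeta$ contributes a nonzero term to (M4). By (M1), the third case never occurs.

\smallskip\noindent
\textit{Step 1: $g_k\leq\eps_{\mu_k}$ for all $k$.}
Suppose not. Then $\tau=\max_k(g_k-\eps_{\mu_k})/\lambda_k(\one)$ is positive. The point $w$ lies in $\Pi(t+\tau\one,\delta)$, where $\delta$ equals $\eps_{\mu_k}$ on each block $J_k$. Take $k$ attaining the maximum. The inequalities in $S_k$ are tight at $w$, so $S_k$ is a cone of $\T$. By admissibility, $|S_k|\leq\mu_k$. But $g_k>\eps_{\mu_k}$, so all $\mu_k$ polytopes $K_{kl}^\zeta$ equal $\Delta_k$, which has dimension less than $\mu_k$. This contradicts (M1).

\smallskip\noindent
\textit{Step 2: removing the low coordinates.}
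A low coordinate $(k,l,i)$ vanishes on every selected polytope except possibly $K_{kl}^\zeta$. The sum of the selected polytopes is full-dimensional. Therefore $K_{kl}^\zeta$ contains $y_{kl}$, and $(k,l)$ has no second low coordinate, since the projection of the sum to those two coordinates would be a segment. In particular $g_k=\theta_{kl}<\eps_l$. Conversely, if $g_k<\eps_l$, then $\theta_{kl}\leq g_k<\eps_l$, so $(k,l)$ has a low coordinate.

Let $a_k$ be the number of $l\in\{1,\ldots,\mu_k\}$ with $\eps_l\leq g_k$. We have shown that $(k,l)$ has no low coordinate for $l\leq a_k$, and exactly one, say $(k,l,\iota(k,l))$, for $l>a_k$. Let $U$ be the subspace on which all low coordinates vanish. It contains the $Q_i^\zeta$ and the $K_{kl}^\zeta$ with $l\leq a_k$. We call these the \emph{remaining} polytopes; counted with multiplicity, there are $\dim U$ of them. Modulo $U$, the other polytopes become segments along the low coordinate axes. By (M2), the contribution of $\zeta$ is
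\begin{equation}\label{eq:contribution}
V_U(\text{remaining polytopes})\cdot\prod_k\prod_{a_k<l\leq\mu_k}u_{k,\iota(k,l)}.
\end{equation}

\smallskip\noindent
\textit{Step 3: a maximal cone appears, and $t=0$.}
Let $\sigma$ be the union of the $S_k$ with $a_k>0$. Let $\delta$ equal $\max(g_k,0)$ on each block $J_k$. By Step 1, $\delta\in[0,\eps]^f$. The point $w$ lies in $\Pi(t,\delta)$ and the inequalities in $\sigma$ are tight, so $\sigma$ is a cone of $\T$. The sum of the remaining polytopes is full-dimensional in $U\supseteq\R^d$, so $\sigma$ is maximal.

Suppose $t_i>0$, and consider the linear functional $(-p_{i,\sigma},\one_{E_i})$, where $\one_{E_i}$ is the indicator vector of $E_i$. It takes the value $u_{ki}$ on $y_{kl}$ and on each $v_j$ with $j\in\sigma\cap J_k$. It vanishes on $Q_{i'}$ for $i'\neq i$. It equals $1$ on $Q_i^\zeta$, because the vertex $0$ is not selected. So it is constant on every remaining polytope. It is nonzero on $U$, since some coordinate in $E_i$ attains $t_i$ and is not low. This contradicts full-dimensionality. Hence $t=0$.

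\smallskip\noindent
\textit{Step 4: evaluating the contribution.}
Put $s_k=|\sigma\cap J_k|$. If $a_k=0$ then $s_k=0$. Suppose $a_k>0$, so that $S_k=\sigma\cap J_k$. The remaining polytopes other than $K_{k1}^\zeta,\ldots,K_{ka_k}^\zeta$ lie in a subspace of $U$ of codimension $s_k$. Thus $a_k\geq s_k$ by (M1). On the other hand, $K^\zeta_{kl}=\Delta_k$ whenever $\eps_l<g_k$. Since $\dim\Delta_k=s_k-1$, this happens for at most $s_k-1$ values of $l$. We conclude that
\begin{equation}\label{eq:level}
a_k=s_k\qquad\text{and}\qquad g_k=\eps_{s_k}.
\end{equation}

Let $\beta_i$ be the number of low coordinates in $E_i$. As $t=0$, the polytope $Q_i^\zeta$ is the standard simplex on the other $\kappa_i-\beta_i$ coordinates of $E_i$. It occurs $\kappa_i-\alpha_i$ times, so $\beta_i\leq\alpha_i$ by (M1). Since $|\beta|=\sum(\mu_k-s_k)=c$, we get $\beta=\alpha$. The simplices $Q_i^\zeta$ thus have mixed volume $1$ in $U\cap\R^E$. By (M2) we may project the other remaining polytopes to $\R^d$. For each $k$ with $s_k>0$, we obtain $s_k-1$ copies of $\Delta_k$ and one copy of $\conv(\Delta_k\cup\{0\})$. In the basis $(v_j)_{j\in\sigma}$ their mixed volume is $1$, again by (M2). So \eqref{eq:contribution} equals
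\begin{equation}\label{eq:term}
|\det(v_j)_{j\in\sigma}|\prod_k\prod_{s_k<l\leq\mu_k}u_{k,\iota(k,l)}.
\end{equation}

\smallskip\noindent
\textit{Step 5: counting.}
The pair $(\sigma,\iota)$ determines $\zeta$. Indeed, \eqref{eq:level} determines $w$, the coordinates of $\eta$ that are not low are zero, and the low ones are determined by $\theta_{kl}=g_k$.

Conversely, take any maximal $\sigma\in\T$ and put $s_k=|\sigma\cap J_k|$. Let $\iota$ be any function on the pairs $(k,l)$ with $s_k<l\leq\mu_k$ such that $u_{k,\iota(k,l)}>0$ and each value $i$ is taken $\alpha_i$ times. Let $\delta$ equal $\eps_{s_k}$ on $J_k$, and let $w$ be the vertex of $\Pi(0,\delta)$ belonging to $\sigma$. With $t=0$, we have $g_k=\eps_{s_k}$ and $S_k=\sigma\cap J_k$ if $s_k>0$, and $g_k<0$ if $s_k=0$. Set
\[\eta_{k,l,\iota(k,l)}=(g_k-\eps_l)/u_{k,\iota(k,l)}<0,\]
and let all other coordinates of $\eta$ be zero. Then indeed $t=0$. By \eqref{eq:cases}, the covector $(w,\eta)$ selects the polytopes described in Steps 2 and 4. It therefore contributes \eqref{eq:term}, and it gives back the pair $(\sigma,\iota)$.

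Hence $V(\bQ^{\kappa-\alpha},\bK)$ is the sum of \eqref{eq:term} over all such pairs. This is the coefficient of $\x^\alpha$ in \eqref{eq:AD}.
\end{proof}

\section{The dual Alexandrov--Fenchel inequality}\label{sec:AF}
Let $\bP$ be anchored, let $D$ be admissible, and write $A_\bP^D=\sum c_\alpha\x^\alpha$. The choice $D=B_\bP$ gives $A_\bP$ itself.

\subsection{Inequalities}
Following Aluffi \cite{Aluffi}, a form $A$ is \emph{sectionally log-concave} if, for all $p,q\in\R^r_{\geq0}$, the coefficients of the binary form $A(sp+tq)$ are nonnegative, log-concave, and have no internal zeros.

\begin{theorem}\label{thm:AF}
The polynomial $A_\bP^D$ has the following properties.
\begin{enumerate}
\item $c_\alpha^2\geq c_{\alpha+e_i-e_j}\,c_{\alpha-e_i+e_j}$ for all $\alpha,i,j$.
\item The polynomial $\sum c_\alpha\x^{\kappa-\alpha}/(\kappa-\alpha)!$ is Lorentzian. That is, $A_\bP^D$ is dually Lorentzian in the sense of \cite{RSW}.
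\item $A_\bP^D$ is sectionally log-concave.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), we may assume that $i\neq j$ and that the right side is nonzero. Then $\kappa-\alpha\geq e_i+e_j$, and by Theorem~\ref{thm:reduced} the inequality is (M3).

For (2), the volume polynomial of the polytopes $Q_i$ and $K_{kl}$ is Lorentzian \cite[Theorem 4.1]{BH}. Differentiate once in each variable attached to a $K_{kl}$, and set these variables to zero. Both operations preserve the Lorentzian property \cite{BH}, and they produce the stated polynomial.

For (3), first let $p,q>0$. The pair $(P(p),P(q))$ is anchored, its normal fan is $\N(P)$, and $D(sp+tq)$ is admissible for it. So $A^D_\bP(sp+tq)$ has log-concave coefficients by (1), and they are positive by \eqref{eq:AD}. Being log-concave without internal zeros is equivalent to the closed conditions $b_j^{k-i}\geq b_i^{k-j}b_k^{j-i}$ for $i<j<k$. The case $p,q\geq0$ follows by continuity.
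\end{proof}

Theorem~\ref{thm:reduced} transfers other inequalities in the same way. For instance, those of \cite{HMWX} apply, and they are not consequences of the Lorentzian property.

\begin{example}\label{ex:accident}
Admissibility cannot be replaced by the weaker requirement that $D\,m_\bP$ be a polynomial. Let $C\subseteq\R^4\times\R^2_{\geq0}$ be the cone of pairs $(y,t)$ with
\[0\leq y_1,\ldots,y_4\leq t_1+t_2,\qquad t_1-t_2\leq y_1+\cdots+y_4\leq5t_1+3t_2.\]
Its slice over $t$ is a cube of side $t_1+t_2$ from which a corner simplex of side $|t_1-t_2|$ has been removed. The Lebesgue measure of the slice is $(t_1+t_2)^4-(t_1-t_2)^4/24$. The anchored pair $P_i=C^*-(0,e_i)$ therefore has
\[
m_\bP(\x)=\frac{23x_1^4+25x_1^3x_2+23x_1^2x_2^2+25x_1x_2^3+23x_2^4}{x_1^5x_2^5}.
\]
The sequence $23,25,23,25,23$ is not log-concave. Here the two corners produce poles along $x_1+x_2=0$ that cancel each other.
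\end{example}

\subsection{The support}
For nonempty $I\subseteq\{1,\ldots,r\}$, put $\alpha(I)=\sum_{i\in I}\alpha_i$ and $P_I=\sum_{i\in I}P_i$. Let $F_I$ be the smallest face of $P_I$ containing the origin. Let $\deg_ID$ be the degree of $D$ in the variables $x_i$ with $i\in I$. For example, $\deg_IB_\bP$ is the number of facet normals $v_j$ of $P$ with $h_{P_I}(v_j)>0$.

\begin{theorem}\label{thm:support}
Let $\alpha\in\Z^r$ with $|\alpha|=\deg D-d$. Then $c_\alpha>0$ if and only if
\[\alpha(I)\leq\deg_ID-\dim F_I\qquad\text{for all nonempty }I.\]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:reduced} and (M1), we have $c_\alpha>0$ if and only if $\alpha\leq\kappa$ and
\[\kappa(I)-\alpha(I)+|\mathcal J|\leq\dim\Big(\sum_{i\in I}Q_i+\sum_{(k,l)\in\mathcal J}K_{kl}\Big)\]
for all sets $I$ and $\mathcal J$. (Adding to $I$ an index with $\alpha_i=\kappa_i$ only weakens the inequality.) Since $|\alpha|$ is fixed, each of these conditions is an upper bound on a sum of coordinates of $\alpha$. So the support is cut out by the inequalities $\alpha(I)\leq\deg_IA_\bP^D$.

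There is no cancellation in \eqref{eq:AD}, whence
\[\deg_IA^D_\bP=\deg_ID-d+\max_{\sigma\in\T}\#\{j\in\sigma\mid h_{P_I}(v_j)=0\}.\]
The function $h_{P_I}$ is nonnegative and is linear on the cones of $\T$. Its zero set is therefore a union of cones of $\T$, and the maximum above is the dimension of this set. The zero set is the normal cone of $P_I$ at $F_I$, which has dimension $d-\dim F_I$.
\end{proof}

For the analogous description of the supports of multidegrees, see \cite{CCLMZ}.

\section{Universality}\label{sec:universal}
We now drop the assumption that the $P_i$ contain the origin.

\begin{theorem}\label{thm:universal}
Let $F\in\R[x_1,\ldots,x_r]$ be any form of degree $c\geq1$. There are a pointed polyhedral cone $C$ with adjoint of degree $c$, and a linear map $p$, such that $F(\x)=\adj_C(p(\x))$. Moreover, $F$ is the numerator of a regular sequence of polyhedra, and $x_1F$ is the numerator of a regular sequence of polytopes.
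\end{theorem}

The polytopes we need are hyperplane sections of products of simplices. Let $J=S_1\sqcup\cdots\sqcup S_c$ be a finite set with real labels $s_j$. A \emph{transversal} $\tau$ contains one element of each $S_i$, and we put $s(\tau)=\sum_{j\in\tau}s_j$. Define
\[
W=\Big\{u\in\R^J\ \Big|\ \sum_{j\in S_1}u_j=\cdots=\sum_{j\in S_c}u_j,\quad\sum_{j\in J}s_ju_j=0\Big\}.
\]
Let $C\subseteq\R^J/W^\perp$ be the cone dual to $W\cap\R^J_{\geq0}$. It is generated by the images $v_j$ of the unit vectors.

\begin{lemma}\label{lem:slice}
Suppose that every $j\in J$ is avoided both by a transversal with $s(\tau)>0$ and by one with $s(\tau)<0$. Then $C$ is pointed, its extreme rays are the $v_j$, and up to a positive constant
\[\adj_C(u)=\sum_\tau\max(s(\tau),0)\prod_{j\in\tau}u_j\qquad(u\in W).\]
\end{lemma}
\begin{proof}
The cone $W\cap\R^J_{\geq0}$ is the cone over a hyperplane section of a product of simplices. By hypothesis, the hyperplane cuts through the relative interior of every facet of the product. So this cone is full-dimensional in $W$, and its facets are the $|J|$ sets $u_j=0$. This proves the first two claims.

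The vectors of $W^\perp$ have coordinates $b_i+bs_j$ for $j\in S_i$, where $b\in\R$ and $\sum b_i=0$. Let $z\in\R^J$ and write $z(\tau)=\sum_{j\in\tau}z_j$. For a given $b$, we can choose the $b_i$ to make all $z_j-b_i-bs_j$ nonnegative if and only if $z(\tau)\geq b\,s(\tau)$ for all $\tau$. If the class of $z$ lies in $C$, then the largest such $b$ is the minimum of $z(\tau)/s(\tau)$ over the transversals with $s(\tau)>0$. The corresponding nonnegative representative vanishes on any minimizing $\tau$. So the class lies in $C_\tau:=\cone(v_j\mid j\notin\tau)$. Conversely, $\tau$ is a minimizer for every point of $C_\tau$. Two transversals tie only on a hyperplane. Hence the cones $C_\tau$ with $s(\tau)>0$ cover $C$ and overlap in measure zero.

Up to a constant independent of $\tau$, the number $|\det(v_j)_{j\notin\tau}|$ is the absolute value of the determinant of the coordinate projection $W^\perp\to\R^\tau$. This is proportional to $|s(\tau)|$. Integrating $e^{-\langle v,u\rangle}$ over the cones $C_\tau$ gives the formula.
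\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Write $F=\sum_{k=1}^M\prod_{i=1}^cy_{ki}$, where $M\geq1$ and the $y_{ki}$ are nonzero linear forms in $\x$. Choose real numbers $s_{ki}$ such that $\sum_is_{k_i,i}$ is zero if $k_1=\cdots=k_c$, and has absolute value at least $1$ otherwise. A large multiple of a generic solution of the equations $\sum_is_{ki}=0$ has this property.

We build labelled sets $S_i$, attaching a linear form $u_j(\x)$ to each element. For $i\geq2$ and each $k$, put into $S_i$ an element with label $s_{ki}$ and form $y_{ki}$. For each $k$, put into $S_1$ three elements with labels $s_{k1}-1,\ s_{k1},\ s_{k1}+1$ and forms $y_{k1},\ -2y_{k1},\ y_{k1}$. The function
\[\max(s-1,0)-2\max(s,0)+\max(s+1,0)\]
equals $1$ at $s=0$ and vanishes for $|s|\geq1$. Therefore
\begin{equation}\label{eq:F}
\sum_\tau\max(s(\tau),0)\prod_{j\in\tau}u_j(\x)=F(\x).
\end{equation}

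We make two modifications that preserve \eqref{eq:F}. First, replace each element by two copies, each carrying half of its form. Second, add to each $S_i$ three elements with distinct labels, so negative that every transversal containing one of them has $s(\tau)<0$. The hypothesis of Lemma~\ref{lem:slice} now holds. Choose the forms on the three new elements so that
\[\sum_{j\in S_i}u_j(\x)=x_1\qquad\text{and}\qquad\sum_{j\in S_i}s_ju_j(\x)=0.\]
This system is solvable, and the homogeneous system has a solution with three nonzero entries. So the new forms can be taken nonzero.

Now $p(\x)=(u_j(\x))_{j\in J}$ lies in $W$, and $\adj_C(p(\x))=F$ by Lemma~\ref{lem:slice}. The functional $w=\sum_{j\in S_1}v_j$ is interior to $C$, and $\langle w,p(\x)\rangle=x_1$. The statements about numerators follow from the two parts of Lemma~\ref{lem:cone}.
\end{proof}

\section{Zonotopes and associahedra}\label{sec:examples}

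\subsection{Zonotopes}
Let $P_i=[-p_i,p_i]$, where the nonzero vectors $p_1,\ldots,p_r$ span $\R^d$. Then
\[m_\bP(\x)=\Vol\Big\{v\in\R^d\ \Big|\ \sum_ix_i|\langle p_i,v\rangle|\leq1\Big\}\]
is the volume of a central section of a weighted cross-polytope. For each hyperplane $H\subseteq\{1,\ldots,r\}$ of the matroid of the $p_i$, choose a nonzero vector $v_H$ orthogonal to all $p_i$ with $i\in H$. Put $\lambda_H=\sum_i|\langle p_i,v_H\rangle|\,x_i$.

\begin{cor}\label{cor:zonotope}
In lowest terms, $m_\bP=A/\prod_H\lambda_H$. The coefficients of $A$ are mixed volumes, and $A$ satisfies all conclusions of Theorem~\ref{thm:AF}. A monomial $\x^\alpha$ of degree $\deg A$ occurs in $A$ if and only if
\[\alpha(I)\leq\#\{H\mid I\not\subseteq H\}-\operatorname{rank}(I)\qquad\text{for all }I.\]
\end{cor}
\begin{proof}
The facet normals are the $\pm v_H$, so $D=\prod_H\lambda_H$ is admissible. Let $\x$ be the indicator vector of $H$. At this point $\lambda_H$ vanishes, and every other $\lambda_{H'}$ is positive because $H\not\subseteq H'$. The terms of \eqref{eq:AD} whose cone contains $v_H$ are then positive, and the others are nonnegative. So $\lambda_H$ does not divide $A=A^D_\bP$. The rest follows from Theorems~\ref{thm:reduced}, \ref{thm:AF} and~\ref{thm:support}, since $F_I=P_I$.
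\end{proof}

\begin{example}
For the vectors $e_1,e_2,e_1+e_2$ in $\R^2$ we get
\[m_\bP(\x)=\frac{4(x_1+x_2+x_3)}{(x_1+x_2)(x_1+x_3)(x_2+x_3)}.\]
Each element lies outside two of the three hyperplanes, so the corollary predicts $\alpha_i\leq2-1$.
\end{example}

\subsection{Associahedra}
In \cite[Section 14]{GLX}, the planar $\phi^3$-amplitude is obtained from the sum $\sum x_T\Delta_T$ of coordinate simplices, over intervals $T\subseteq\{1,\ldots,n\}$, by setting $\sum x_T=0$. The numerator has positive coefficients. However, it need not be sectionally log-concave.

\begin{example}
For $n=3$, put $X=x_{11}+x_{12}+x_{22}$ and $Y=x_{22}+x_{23}+x_{33}$. The amplitude is
\[\frac1{x_{11}x_{33}}+\frac1{x_{11}X}+\frac1{x_{22}X}+\frac1{x_{22}Y}+\frac1{x_{33}Y},\]
with numerator $x_{22}XY+x_{11}x_{33}(X+Y)+x_{11}x_{22}X+x_{22}x_{33}Y$. Substitute $x_{11}=x_{33}=\eps s$, $x_{22}=\eps^2t$ and $x_{12}=x_{23}=t$. The result is $\eps^2(t^3+2s^2t)+O(\eps^3)$, which is not log-concave for small $\eps>0$.
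\end{example}

Log-concavity is restored by anchoring the simplices. Consider the polytopes $\Delta_T-e_k$, for intervals $T$ and $k\in T$, with variables $x_{T,k}$. They form an anchored sequence in the hyperplane $\sum y_i=0$, and their sum is an associahedron. The facet indexed by a proper interval $S$ has the linear form
\[X_S=\sum_{T\not\subseteq S}\ \sum_{k\in S\cap T}x_{T,k}.\]
The dual mixed volume is the planar $\phi^3$-amplitude with propagators $1/X_S$. In these variables, Theorems~\ref{thm:main}, \ref{thm:AF} and~\ref{thm:support} apply to its numerator for every number of particles.

\section{Further directions}\label{sec:further}
Theorem~\ref{thm:main} identifies the realization problem for numerators with the classical realization problem for mixed volumes, surveyed in \cite{Huh}. For $r\geq3$ it does not supply a complete list of inequalities. It also leaves a gap between polytopes and polyhedra, which we have closed only in the limit.

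\begin{question}
Does every nonzero polynomial \eqref{eq:main} have a monomial multiple that is the numerator of an anchored sequence of bounded polytopes?
\end{question}

Shenfeld and van Handel \cite{SvH} characterized equality in the Alexandrov--Fenchel inequality for polytopes. Their theorem applies to the polytopes of Theorem~\ref{thm:reduced}.

\begin{problem}
Describe the equality cases of \eqref{eq:dualAF} in terms of $\bP$ itself.
\end{problem}

Finally, we have treated only polyhedra. For general convex bodies $m_\bP$ need not be rational, and we do not know what should take the place of the numerator.

\end{document}
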